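\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\fh}{\operatorname{fh}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\title{On separable injectivity of the Banach spaces $C(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which compact Hausdorff spaces $K$ the Banach space $C(K)$ is
separably injective. The answer is given by the $F$-height of $K$, which counts
how many times one can pass to the common boundaries of disjoint cozero sets.
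We prove that $C(K)$ is separably injective if, and only if, this height $n$ is
finite, that the best extension constant then lies between $n$ and $2n-1$, and
that both bounds are attained for every $n$. In particular, the constant is
exactly $2n-1$ for every scattered space of height $n$, which answers a question
of Avil\'es, Cabello S\'anchez, Castillo, Gonz\'alez and Moreno. We also describe
the separably injective spaces of the form $C(K\times L)$, and all the
$C^*$-algebras which are separably injective as Banach spaces.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space $E$ is called separably injective if every operator
$T:X\rightarrow E$ defined on a subspace $X$ of a separable Banach space $Y$
extends to $Y$. It is $\lambda$-separably injective if the extension can always
be chosen of norm at most $\lambda\|T\|$. By the theorems of Sobczyk
(\cite{sobczyk}) and Zippin (\cite{zippin}) the only infinite dimensional
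separable example is $c_0$, up to isomorphism. The nonseparable examples are much
more varied. They include $c_0(\Gamma)$, $\ell_\infty$, $\ell_\infty/c_0$ and the
twisted sums of such spaces, and they are the subject of the paper \cite{accgm}
and of the monograph \cite{book}.

Many of these examples are spaces of continuous functions, and this paper is
concerned with the resulting classification problem: for which compact spaces $K$
is $C(K)$ separably injective? This is the separable counterpart of the problem of
describing the injective spaces $C(K)$, which was studied by Amir (\cite{amir}),
Isbell and Semadeni (\cite{isbell}) and Wolfe (\cite{wolfe}). Let $\lambda(K)$ be
the infimum of those $\lambda$ for which $C(K)$ is $\lambda$-separably injective,
with $\lambda(K)=\infty$ if there are none. The main parts of the answer known so
far are the following:
\begin{itemize}
\item $C(K)$ is $1$-separably injective if, and only if, $K$ is an $F$-space,
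i.e., disjoint cozero subsets of $K$ have disjoint closures. This goes back to
the work of Aronszajn and Panitchpakdi (\cite{aronszajn}); see \cite{accgm, book}.
\item For metrizable $K$, the space $C(K)$ is separably injective if, and only if,
$K$ has finite Cantor--Bendixson height $n$ (Amir, \cite{amirsep}), and then
$\lambda(K)=2n-1$ (Baker, \cite{baker}).
\item $\lambda(K)\leq 2n-1$ for every scattered $K$ of height $n$ (\cite{accgm}).
The authors of \cite{accgm} ask whether the constant can be smaller for a
nonmetrizable $K$.
\item $C(\beta\N\times\beta\N)$ is not separably injective (Clausen and Scholze,
\cite{clausen}).
\end{itemize}
To our knowledge no characterization has been available for general $K$. The two
basic classes of positive examples lie far apart, since infinite scattered compact
spaces are full of convergent sequences and $F$-spaces have no nontrivial ones.
It turns out that a single derivation accounts for both of them, and for all the
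other examples.

\begin{definition}\label{derivative}
Let $K$ be compact and $k\geq2$. A $k$-fan in $K$ is a $k$-tuple
$(U_1,\dots,U_k)$ of pairwise disjoint cozero subsets of $K$. If $\SSS$ is a family
of $k$-fans and $F\subseteq K$ is closed, we define $\partial_\SSS F$ to be the
closure of the set
$$\bigcup_{(U_1,\dots,U_k)\in\SSS}\ \overline{F\cap U_1}\cap\dots\cap\overline{F\cap U_k}.$$
We put $\partial^0_\SSS F=F$ and
$\partial^{m+1}_\SSS F=\partial_\SSS(\partial^m_\SSS F)$.
\end{definition}

\begin{definition}\label{height}
The $F$-height $\fh(K)$ of a compact space $K$ is the least $n\in\N$ such that
$\partial_\SSS^nK=\emptyset$ for every countable family $\SSS$ of $2$-fans in $K$.
If there is no such $n$, we put $\fh(K)=\infty$.
\end{definition}

Thus a nonempty $K$ has $F$-height $1$ exactly when it is an $F$-space. For
scattered spaces of finite height the $F$-height is the Cantor--Bendixson height
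(\ref{scattered}). Our main result is:

\begin{theorem}\label{main}
Let $K$ be a nonempty compact space. Then $C(K)$ is separably injective if, and
only if, $\fh(K)$ is finite. Moreover,
$$\fh(K)\leq\lambda(K)\leq 2\fh(K)-1.$$
\end{theorem}
\begin{proof}
A separably injective space is $\lambda$-separably injective for some $\lambda$
(\ref{standard}). The second inequality is \ref{upper}, and the first one is the
case $k=2$ of \ref{lower}.
\end{proof}

Neither of the two inequalities can be improved, for any value of the height:
\begin{itemize}
\item If $K$ is scattered of height $n$, then $\fh(K)=n$ and $\lambda(K)=2n-1$
(\ref{scattered}). So the question from \cite{accgm} has a negative answer.
\item For every $n\geq1$ there is a separable compact $K$ with
$\fh(K)=\lambda(K)=n$ (\ref{lowersharp}).
\end{itemize}
The $F$-height is local and passes to closed subspaces, which makes the criterion
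easy to apply. We obtain the following:
\begin{itemize}
\item Having finite $F$-height is an isomorphic invariant of $C(K)$
(\ref{invariance}).
\item If $C(K)$ is separably injective, then either $K$ is scattered of finite
height or $K$ contains a copy of $\beta\N$ (\ref{dichotomy}).
\item $C(K\times L)$ is separably injective if, and only if, both $C(K)$ and $C(L)$
are and one of the spaces $K$, $L$ is scattered (\ref{products}). This extends the
result of Clausen and Scholze.
\item A $C^*$-algebra is separably injective if, and only if, it is subhomogeneous
and the compact subsets of the homogeneous parts of its spectrum have bounded
$F$-height (\ref{cstar}). The $1$-separably injective $C^*$-algebras were
described by Chu and Li (\cite{chuli}).
\end{itemize}

Let us explain where the proofs come from. An operator $T:X\rightarrow C(K)$ is
the same thing as a weak$^*$ continuous map $\tau:K\rightarrow X^*$, and extending
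$T$ to $Y$ amounts to lifting $\tau$ to $Y^*$. We encode the lifting problem by
countably many $2$-fans. Their derivatives cut $K$ into finitely many layers, and
on each layer there is a lower semicontinuous family of liftings of norm at most
one. We glue the layers by allowing corrections from $X^\perp$ whose size grows
with the number of layers underneath. After that, as is usual in the theory of
$C(K)$-valued operators, Michael's selection theorem (\cite{michael}) gives the
extension.

The lower bound adapts Ditor's estimate of the norms of averaging operators by
iterated derived sets (\cite{ditor}), which in turn develops the arguments of
\cite{amir} and \cite{isbell}. Ditor's estimate concerns the fibres of one given
surjection. We build a metrizable surjection from a countable family of fans and
run the estimate along the derivatives computed in $K$ itself. The point of
Definition \ref{height} is that this necessary condition then matches the
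sufficient one.

The paper is organized as follows:
\tableofcontents

Notation and conventions:
\begin{itemize}
\item Compact spaces are Hausdorff, Banach spaces are real and operators are
linear and bounded. For complex spaces see \ref{complex}.
\item $B_X$ - The closed unit ball of $X$. Subsets of dual spaces carry the
weak$^*$ topology.
\item $X^\perp$ - The annihilator in $Y^*$ of a subspace $X\subseteq Y$.
\item $\delta_t$, $|\mu|$ - The Dirac measure at $t$ and the variation of a
measure $\mu$.
\item $K^{(m)}$ - The $m$-th Cantor--Bendixson derivative of $K$.
\item $\hgt(K)$ - The least $n\in\N$ with $K^{(n)}=\emptyset$, or $\infty$ if there
is none.
\item A multifunction $\Phi$ is lower semicontinuous if
$\{t:\Phi(t)\cap N\neq\emptyset\}$ is open for every open $N$.
\end{itemize}
The published results which we use are stated in the Appendix. No additional
set-theoretic axioms are needed.

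\section{The $F$-height of a compact space}

It is clear that $\partial_\SSS F$ is a closed subset of $F$ which increases with
$F$ and with $\SSS$. The trace of a fan in $K$ on a closed set $F$ is a fan in $F$.
Conversely, every $2$-fan in $F$ has the form $(\{f>0\},\{f<0\})$ for some
$f\in C(F)$, and so by the Tietze theorem it is the trace of a $2$-fan in $K$.
Hence $\fh(F)$ may be computed using the $2$-fans in $K$.

\begin{lemma}\label{basic}
Suppose that $F$ is a closed subset of a compact space $K$.
\begin{enumerate}
\item $\fh(F)\leq\fh(K)$.
\item If $\emptyset\neq F\subseteq\partial_\SSS K$ for a countable family $\SSS$ of
$2$-fans, then $\fh(K)\geq\fh(F)+1$.
\item If every point of $K\setminus F$ has a compact neighbourhood of $F$-height at
most $n$, then $\fh(K)\leq\fh(F)+n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the monotonicity. For (2) note that if
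$\partial^m_{\SSS'}F\neq\emptyset$, then
$\partial^{m+1}_{\SSS\cup\SSS'}K\neq\emptyset$.

For (3) observe that if $W$ is open and $G,H$ are closed sets with
$G\cap W=H\cap W$, then $\partial_\SSS G\cap W=\partial_\SSS H\cap W$. So if $N$ is a
compact set with interior $W$ and $\fh(N)\leq n$, then
$\partial^n_\SSS K\cap W=\partial^n_\SSS N\cap W=\emptyset$ for every countable family
$\SSS$ of $2$-fans. It follows that $\partial^n_\SSS K\subseteq F$, which gives (3).
\end{proof}

\begin{corollary}\label{examples}
Let $K$ and $L$ be nonempty compact spaces.
\begin{enumerate}
\item $\fh(K\times L)\leq\fh(K)\cdot\hgt(L)$. In particular, $\fh(L)\leq\hgt(L)$.
\item If $K$ is a union of $m$ closed $F$-subspaces, then $\fh(K)\leq m$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1) note that every point of $K\times(L^{(j)}\setminus L^{(j+1)})$ has a
neighbourhood in $K\times L^{(j)}$ homeomorphic to $K$, and apply \ref{basic} (3)
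repeatedly.

For (2) let $H_j$ be the closed set of the points which belong to at least $j$ of
the given subspaces. Then $H_1=K$ and $H_{m+1}=\emptyset$. Every point of
$H_j\setminus H_{j+1}$ has a compact neighbourhood in $H_j$ which is included in one
of these subspaces, so \ref{basic} (3) applies again.
\end{proof}

\section{Extending operators into $C(K)$}

In this section $Y$ is a separable Banach space, $X$ is its subspace and
$T:X\rightarrow C(K)$ is an operator with $\|T\|\leq1$. We define a continuous map
$\tau:K\rightarrow B_{X^*}$ by $\tau(t)(x)=(Tx)(t)$.

\subsection{Gluing liftings along a finite filtration}

\begin{lemma}\label{gluing}
Let $K=K_0\supseteq K_1\supseteq\dots\supseteq K_n=\emptyset$ be closed sets, let
$\Lambda_i=K_i\setminus K_{i+1}$, and let $d\geq0$. Suppose that for every $t\in K$
we are given a nonempty compact convex set $\Theta(t)\subseteq B_{Y^*}$ such that:
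\begin{enumerate}
\item[(a)] $\xi|X=\tau(t)$ for all $\xi\in\Theta(t)$;
\item[(b)] the restriction of $\Theta$ to each $\Lambda_i$ is lower semicontinuous;
\item[(c)] if $i<j$, a net $(t_\gamma)$ in $\Lambda_i$ converges to $t\in\Lambda_j$,
and $\xi_\gamma\in\Theta(t_\gamma)$ converge to $\xi'$, then
$\|\xi-\xi'\|\leq d(j-i)$ for all $\xi\in\Theta(t)$.
\end{enumerate}
Then $T$ has an extension to $Y$ of norm at most $1+d(n-1)$.
\end{lemma}
\begin{proof}
For $t\in\Lambda_i$ put
$$\Phi(t)=\Theta(t)+d(n-1-i)B_{X^\perp}.$$
This is a nonempty compact convex subset of $(1+d(n-1))B_{Y^*}$, and all of its
elements extend $\tau(t)$.

\textsc{Claim:} $\Phi$ is lower semicontinuous on $K$.

Otherwise there are $j<n$, a point $t\in\Lambda_j$, an element $\zeta\in\Phi(t)$, an
open set $N\ni\zeta$ and a net $t_\gamma\rightarrow t$ such that
$\Phi(t_\gamma)\cap N=\emptyset$ for all $\gamma$. Write $\zeta=\xi+\eta$, where
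$\xi\in\Theta(t)$, $\eta\in X^\perp$ and $\|\eta\|\leq d(n-1-j)$. Passing to a subnet
we may assume that all $t_\gamma$ lie in one layer $\Lambda_i$. As $K_i$ is closed,
we have $i\leq j$.

If $i=j$, then by (b) the set $\Theta(t_\gamma)$ eventually meets $N-\eta$, which is a
contradiction. So let $i<j$. Choose $\xi_\gamma\in\Theta(t_\gamma)$ and pass to a
subnet on which they converge to some $\xi'$. By (a) and the continuity of $\tau$ we
have $\xi'|X=\tau(t)=\xi|X$. Hence $\eta'=\eta+\xi-\xi'$ belongs to $X^\perp$, and by
(c)
$$\|\eta'\|\leq d(n-1-j)+d(j-i)=d(n-1-i).$$
Therefore $\xi_\gamma+\eta'\in\Phi(t_\gamma)$. These functionals converge to
$\xi'+\eta'=\zeta\in N$, again a contradiction. The claim is proved.

By \ref{selection} there is a continuous map $\sigma:K\rightarrow Y^*$ with
$\sigma(t)\in\Phi(t)$ for every $t$. The formula $(\tilde Ty)(t)=\sigma(t)(y)$
defines the required extension.
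\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{upper}
If $K$ is nonempty and $\fh(K)=n<\infty$, then $C(K)$ is $(2n-1)$-separably
injective.
\end{theorem}
\begin{proof}
Let $X$, $Y$, $T$ and $\tau$ be as above. The ball $B_{Y^*}$ is compact and
metrizable, so there is a continuous surjection $\psi:2^\N\rightarrow B_{Y^*}$. For
a finite binary sequence $s$ let
$$Z_s=\{\psi(\alpha)|X:\ \alpha\in2^\N,\ s\subseteq\alpha\}.$$
These sets are compact, $Z_s=Z_{s0}\cup Z_{s1}$, and $Z_\emptyset=B_{X^*}$ by the
Hahn--Banach theorem. By the continuity of $\psi$ we also have
\begin{equation}\label{branch}
\bigcap_{m\in\N}Z_{\alpha|m}=\{\psi(\alpha)|X\}\quad\text{for every }\alpha\in2^\N.
\end{equation}
Fix a metric $\rho$ inducing the topology of $B_{X^*}$ and define
$$f_s(t)=\rho(\tau(t),Z_{s0})-\rho(\tau(t),Z_{s1}),\qquad
U_s^0=\{f_s>0\},\qquad U_s^1=\{f_s<0\}.$$
If $\tau(t)\in Z_s$, then one of the two distances is zero. Consequently, for
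$e\in\{0,1\}$,
\begin{equation}\label{step}
\tau(t)\in Z_s\ \text{ and }\ t\notin U_s^e\quad\text{imply}\quad\tau(t)\in Z_{se}.
\end{equation}

Let $\SSS$ be the countable family of all the $2$-fans $(U_s^0,U_s^1)$. Put
$K_i=\partial^i_\SSS K$ and $\Lambda_i=K_i\setminus K_{i+1}$. We have
$K_n=\emptyset$ by the hypothesis. For $t\in\Lambda_i$ let us say that a digit $e$ is
allowed for $t$ after $s$ if
$$t\notin\overline{K_i\cap U_s^e}.$$
Since $t\notin\partial_\SSS K_i$, at least one digit is allowed for $t$ after every
$s$. Let $A(t)$ be the set of those $\alpha\in2^\N$ for which, for every $m$, the
digit $\alpha(m)$ is allowed for $t$ after $\alpha|m$. Thus $A(t)$ is nonempty, and
every finite sequence all of whose digits are allowed for $t$ extends to an element
of $A(t)$. Define $\Theta(t)$ to be the closed convex hull of $\psi[A(t)]$. We will
check the conditions of Lemma \ref{gluing} with $d=2$.

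If $t\in\Lambda_i$ and $\alpha\in A(t)$, then $t\notin U_{\alpha|m}^{\alpha(m)}$ for all
$m$, because $t\in K_i$. By induction using (\ref{step}) we get
$\tau(t)\in Z_{\alpha|m}$ for all $m$, and so $\psi(\alpha)|X=\tau(t)$ by
(\ref{branch}). This gives (a).

For (b) fix $t\in\Lambda_i$, $\alpha\in A(t)$ and $m\in\N$. Being allowed is an open
condition on $\Lambda_i$, so the first $m$ digits of $\alpha$ are allowed for every
$t'\in\Lambda_i$ close enough to $t$. For such $t'$ the sequence $\alpha|m$ extends to
an element of $A(t')$. Hence $A$ is lower semicontinuous on $\Lambda_i$. Now, an open
set which meets $\Theta(t)$ contains a finite convex combination of elements of
$\psi[A(t)]$. As $\psi$ is continuous, it contains a convex combination of elements of
$\psi[A(t')]$ for all $t'\in\Lambda_i$ close enough to $t$. This gives (b).

Finally, (c) holds because $B_{Y^*}$ has diameter at most $2$. So $T$ has an extension
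of norm at most $1+2(n-1)$.
\end{proof}

\section{Fans as obstructions to extending operators}

The following theorem shows that every derivation has a fixed cost. As mentioned in
the introduction, the inductive step is modelled on Ditor's argument in \cite{ditor}.

\begin{theorem}\label{lower}
Suppose that $C(K)$ is $\lambda$-separably injective and $\SSS$ is a countable family
of $k$-fans in $K$. If $\partial^m_\SSS K\neq\emptyset$, then
$$\lambda\geq1+2m\Big(1-\frac1k\Big).$$
\end{theorem}
\begin{proof}
We may assume that $\SSS\neq\emptyset$. Enumerate it, possibly with repetitions, as
$(U_{j,1},\dots,U_{j,k})$ for $j\in\N$, and choose continuous functions
$f_{j,i}:K\rightarrow[0,1]$ with $U_{j,i}=\{f_{j,i}>0\}$. Let
$\varphi(t)=(f_{j,i}(t))_{j,i}$ and let $M=\varphi[K]$, a compact metrizable space.
Define
$$L=\{(p,\alpha)\in M\times\{1,\dots,k\}^\N:\ \alpha(j)=i\text{ whenever }p_{j,i}>0\}.$$
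This space is compact and metrizable. The projection $\pi:L\rightarrow M$ is onto,
because for $p\in M$ and $j\in\N$ at most one of the numbers $p_{j,1},\dots,p_{j,k}$ is
positive.

The functions $g\circ\pi$ for $g\in C(M)$ form a subspace of the separable space
$C(L)$, and $g\circ\pi\mapsto g\circ\varphi$ is an isometry from this subspace into
$C(K)$. Extend it to $T:C(L)\rightarrow C(K)$ with $\|T\|\leq\lambda$, and put
$\mu_t=T^*(\delta_t)$. Then $t\mapsto\mu_t$ is weak$^*$ continuous,
$\|\mu_t\|\leq\lambda$, and
\begin{equation}\label{image}
\mu_t(\pi^{-1}[B])=\delta_{\varphi(t)}(B)\quad\text{for every Borel }B\subseteq M.
\end{equation}
For $t\in K$ define
$$c(t)=\inf_{W,\,O}\ \sup_{z\in W}\ |\mu_z|(\pi^{-1}[O]),$$
where $W$ runs over the open neighbourhoods of $t$ in $K$ and $O$ over the open
neighbourhoods of $\varphi(t)$ in $M$. We have $c\leq\lambda$, and $c\geq1$ by
(\ref{image}). If $W$ and $O$ witness that $c(t)<a$, then they witness that $c<a$ on
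$W\cap\varphi^{-1}[O]$. So the sets $\{c\geq a\}$ are closed. The theorem now follows by
induction on $m$ from the next statement.

\textsc{Claim:} If $F\subseteq K$ is closed and $c\geq a$ on $F$, then
$c\geq a+2-2/k$ on $\partial_\SSS F$.

As $\{c\geq a+2-2/k\}$ is closed, it is enough to consider a point
$t\in\bigcap_{i\leq k}\overline{F\cap U_{j,i}}$ for some $j$. The clopen sets
$L_i=\{(p,\alpha)\in L:\alpha(j)=i\}$ partition $L$. Let $Q=\pi^{-1}[\{\varphi(t)\}]$. By
(\ref{image}) we have $\mu_t(Q)=1$, so we may fix $i\leq k$ with
$$\mu_t(Q\cap L_i)\leq 1/k.$$

Fix $\varepsilon>0$ and open neighbourhoods $W$ of $t$ and $O$ of $\varphi(t)$. Choose an
open $O'\subseteq O$ containing $\varphi(t)$ such that
$|\mu_t|(\pi^{-1}[O']\setminus Q)<\varepsilon$. Take a continuous
$g:M\rightarrow[0,1]$ which vanishes outside $O'$ and is equal to $1$ on an open
neighbourhood $O_1$ of $\varphi(t)$. Define $u\in C(L)$ by
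$$u=(g\circ\pi)(1-2\chi_{L_i}).$$
Then $|u|\leq1$, the function $u$ vanishes outside $\pi^{-1}[O]$, and
$$\int u\ud\mu_t>\mu_t(Q)-2\mu_t(Q\cap L_i)-\varepsilon\geq1-2/k-\varepsilon.$$
By the weak$^*$ continuity there is an open neighbourhood $W_1\subseteq W$ of $t$ such
that
\begin{equation}\label{near}
\int u\ud\mu_z>1-2/k-\varepsilon\quad\text{for all }z\in W_1.
\end{equation}

Let $O_2=\{p\in O_1:p_{j,i}>0\}$ and $W_2=W_1\cap\varphi^{-1}[O_2]$. By the definition of
$L$ we have $\pi^{-1}[O_2]\subseteq L_i$, and so $u=-1$ on $\pi^{-1}[O_2]$. Since
$t\in\overline{F\cap U_{j,i}}$, there is a point
$$y\in F\cap U_{j,i}\cap W_1\cap\varphi^{-1}[O_1]=F\cap W_2.$$
The sets $W_2$ and $O_2$ are open neighbourhoods of $y$ and $\varphi(y)$ respectively,
and $c(y)\geq a$. Hence there is $z\in W_2$ with
$$|\mu_z|(\pi^{-1}[O_2])>a-\varepsilon.$$
On the other hand $\varphi(z)\in O_2$, so $\mu_z(\pi^{-1}[O_2])=1$ by (\ref{image}).
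Using (\ref{near}) we obtain
$$|\mu_z|(\pi^{-1}[O\setminus O_2])\geq\int_{\pi^{-1}[O\setminus O_2]}u\ud\mu_z
=\int u\ud\mu_z+1>2-2/k-\varepsilon.$$
Adding the last two estimates we get $|\mu_z|(\pi^{-1}[O])>a+2-2/k-2\varepsilon$, where
$z\in W$. As $W$, $O$ and $\varepsilon$ were arbitrary, the claim is proved.
\end{proof}

\section{The optimality of the bounds}

\subsection{Scattered spaces}

\begin{theorem}\label{scattered}
Suppose that $K$ is a nonempty scattered compact space. Then $\fh(K)=\hgt(K)$ and
$\lambda(K)=2\hgt(K)-1$.
\end{theorem}
\begin{proof}
Fix $k\geq2$.

\textsc{Claim:} For every $m\in\N$ and every $x\in K^{(m)}\setminus K^{(m+1)}$ there is
a countable family $\SSS$ of $k$-fans such that $x\in\partial^m_\SSS K$.

This is trivial for $m=0$. Suppose that it holds for $m$, and let
$x\in K^{(m+1)}\setminus K^{(m+2)}$. Take a compact neighbourhood $N$ of $x$ with
$N\cap K^{(m+1)}=\{x\}$. Then $N\cap K^{(m)}$ is an infinite compact set whose only
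accumulation point is $x$. So there are distinct points
$x_j\in K^{(m)}\setminus K^{(m+1)}$ which converge to $x$. They form a countable discrete
set, hence they have pairwise disjoint cozero neighbourhoods $V_j$. Let $U_i$ be the
union of the sets $V_j$ with $j\equiv i$ modulo $k$. Let $\SSS$ consist of
$(U_1,\dots,U_k)$ and of all the fans given by the inductive hypothesis for the points
$x_j$. Then all $x_j$ belong to $\partial^m_\SSS K$, and so
$x\in\partial^{m+1}_\SSS K$. The claim is proved.

If $m<\hgt(K)$, then $K^{(m)}\setminus K^{(m+1)}\neq\emptyset$ because $K$ is scattered.
The claim for $k=2$ and \ref{examples} (1) therefore give $\fh(K)=\hgt(K)$. Applying
\ref{lower} and letting $k$ tend to infinity we get $\lambda(K)\geq1+2m$ for every
$m<\hgt(K)$. The opposite inequality follows from \ref{upper}.
\end{proof}

\subsection{Gluing copies of $\beta\N$}

\begin{theorem}\label{lowersharp}
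For every $n\geq1$ there is a separable compact space $K$ such that $\fh(K)=n$ and
$C(K)$ is $n$-separably injective. In particular, $\lambda(K)=n$.
\end{theorem}
\begin{proof}
Choose copies $\beta\N=E_0\supseteq E_1\supseteq\dots\supseteq E_{n-1}$ of $\beta\N$ such
that $E_{i+1}$ is disjoint from the countable dense set $D_i$ of the isolated points of
$E_i$. Put $E_n=\emptyset$. Let $\Sigma$ be the set of all binary sequences
$\sigma=(\sigma_1,\dots,\sigma_{n-1})$. In $E_0\times\Sigma$ identify $(e,\sigma)$ with
$(e,\sigma')$ whenever there is $i$ such that $e\in E_i$ and $\sigma_l=\sigma'_l$ for all
$l>i$. This is a closed equivalence relation, so the quotient $K$ is a separable compact
space. Let $q$ be the quotient map, $K_i=q[E_i\times\Sigma]$ and
$\Lambda_i=K_i\setminus K_{i+1}$. The fibre of $q$ over a point of $\Lambda_i$ has $2^i$
elements.

For $i<n-1$ and $b\in\{0,1\}$ consider the set
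$$V_b=q[D_i\times\{\sigma:\sigma_{i+1}=b\}].$$
The sets $V_0$ and $V_1$ are disjoint, countable and consist of isolated points of $K_i$,
so they form a $2$-fan in $K_i$. Every point of $K_{i+1}$ can be written as $q(e,\sigma)$
with either value of $\sigma_{i+1}$. As $D_i$ is dense in $E_i$, it follows that
$K_{i+1}\subseteq\overline{V_0}\cap\overline{V_1}$. By \ref{basic} (2) we get
$\fh(K)\geq n$.

Now let $X$, $Y$, $T$ and $\tau$ be as in Section 3. Since $C(\beta\N)=\ell_\infty$ is
$1$-injective, for each $\sigma\in\Sigma$ there is a continuous
$\omega_\sigma:E_0\rightarrow B_{Y^*}$ with $\omega_\sigma(e)|X=\tau(q(e,\sigma))$. Let
$\theta(t)$ be the average of the functionals $\omega_\sigma(e)$ over all
$(e,\sigma)\in q^{-1}[\{t\}]$, and let $\Theta(t)=\{\theta(t)\}$. Condition (a) of
\ref{gluing} is clear. Condition (b) holds because $\theta\circ q$ is continuous on
$q^{-1}[\Lambda_i]=(E_i\setminus E_{i+1})\times\Sigma$, and the restriction of the closed
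map $q$ to this set is a quotient map onto $\Lambda_i$.

For (c) suppose that $t_\gamma\in\Lambda_i$ converge to $t\in\Lambda_j$, where $i<j$, and
that $\theta(t_\gamma)$ converge to $\xi'$. Passing to a subnet we may assume that
$t_\gamma=q(e_\gamma,\sigma)$ with $\sigma$ fixed and $e_\gamma\rightarrow e$. Then $\xi'$
is the average of $2^i$ among the $2^j$ functionals whose average is $\theta(t)$. So
$$\|\theta(t)-\xi'\|\leq2(1-2^{i-j})\leq j-i.$$
Lemma \ref{gluing} with $d=1$ shows that $C(K)$ is $n$-separably injective. By
\ref{main} we conclude that $n\leq\fh(K)\leq\lambda(K)\leq n$.
\end{proof}

\section{Consequences of the characterization}

\subsection{Isomorphisms and products}

\begin{corollary}\label{invariance}
Let $K$ and $L$ be nonempty compact spaces. Suppose that $R:C(K)\rightarrow C(L)$ and
$S:C(L)\rightarrow C(K)$ are operators such that $S\circ R$ is the identity. Then
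$$\fh(K)\leq\|R\|\|S\|(2\fh(L)-1).$$
In particular, if $C(K)$ is isomorphic to a complemented subspace of $\ell_\infty/c_0$,
then $K$ has finite $F$-height.
\end{corollary}
\begin{proof}
We have $\lambda(K)\leq\|R\|\|S\|\lambda(L)$, so \ref{main} applies. The space
$\ell_\infty/c_0$ is isometric to $C(\beta\N\setminus\N)$, and $\beta\N\setminus\N$ is an
$F$-space.
\end{proof}

\begin{theorem}\label{dichotomy}
If $C(K)$ is separably injective, then either $K$ is scattered of finite height or $K$
contains a copy of $\beta\N$.
\end{theorem}
\begin{proof}
If $K$ is scattered, use \ref{scattered}. Suppose that $K$ is not scattered and contains
no copy of $\beta\N$. By \ref{topology} (1) there is a nonempty closed $F\subseteq K$
which has no isolated points and has a countable $\pi$-base $\mathcal V$. Every
$V\in\mathcal V$ includes an infinite compact set $G$, and by \ref{topology} (2) this set
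is not an $F$-space. So there is a $2$-fan $(U_1,U_2)$ in $K$ such that
$\overline{G\cap U_1}\cap\overline{G\cap U_2}\neq\emptyset$. Let $\SSS$ consist of one
such fan for each $V\in\mathcal V$. The closed set $\partial_\SSS F$ meets every element
of $\mathcal V$, hence $\partial_\SSS F=F$. Thus $\fh(K)=\infty$, which contradicts
\ref{main}.
\end{proof}

\begin{theorem}\label{products}
Let $K$ and $L$ be nonempty compact spaces. Then $C(K\times L)$ is separably injective if,
and only if, $C(K)$ and $C(L)$ are separably injective and at least one of the spaces $K$,
$L$ is scattered.
\end{theorem}
\begin{proof}
The sufficiency follows from \ref{main}, \ref{scattered} and \ref{examples} (1).

Suppose that $\fh(K\times L)<\infty$. Both factors embed in the product, so they have
finite $F$-height. If neither of them is scattered, then by \ref{dichotomy} the product
contains a copy of $P=\beta\N\times\beta\N$, and so $\fh(P)<\infty$. However, the countable
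sets of isolated points
$$\{(m,l)\in\N\times\N:m<l\}\quad\text{and}\quad\{(m,l)\in\N\times\N:m>l\}$$
form a $2$-fan in $P$. The closure of each of them includes
$(\beta\N\setminus\N)\times(\beta\N\setminus\N)$, which contains a copy of $P$. By
\ref{basic} (2) we get $\fh(P)\geq\fh(P)+1$, a contradiction.
\end{proof}

\subsection{Separably injective $C^*$-algebras}

For a $C^*$-algebra $A$ let $\hat A_m$ denote the part of its spectrum which consists of
the $m$-dimensional irreducible representations. This is a locally compact Hausdorff space
(\ref{structure}). Recall that $A$ is subhomogeneous if the dimensions of its irreducible
representations have a finite bound. We regard $A$ as a real Banach space, which makes no
difference by \ref{complex}.

\begin{theorem}\label{cstar}
A $C^*$-algebra $A$ is a separably injective Banach space if, and only if, $A$ is
subhomogeneous and there is $n\in\N$ such that $\fh(C)\leq n$ for every $m$ and every
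compact $C\subseteq\hat A_m$.
\end{theorem}
\begin{proof}
Let the ideals $I_m$ and the subquotients $A_m=I_{m-1}/I_m$ be as in \ref{structure}.

Suppose that $A$ is $\lambda$-separably injective. Then $A^{**}$ is injective by
\ref{standard}. If $A$ has an irreducible representation on a Hilbert space $H$, then
$\mathcal B(H)$ is a direct summand of $A^{**}$. So if $A$ were not subhomogeneous,
$A^{**}$ would contain a $1$-complemented copy of $\ell_2^l$ for every $l$. This is
impossible, as the projection constants of these spaces tend to infinity
(\cite{grunbaum}).

Let $C\subseteq\hat A_m$ be a nonempty compact set over which the bundle of $A_m$ is
trivial. The restriction to $C$ maps $A_m$ onto the unital algebra $C(C,M_m)$. Since $A_m$
is an ideal of $A/I_m$, this map extends to $A/I_m$, and we obtain a surjective
$*$-homomorphism $Q:A\rightarrow C(C,M_m)$. Let $X$ be a subspace of a separable space $Y$
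and let $T:X\rightarrow C(C)$ be an operator. Identify $C(C)$ with the real multiples of
the identity matrix in $C(C,M_m)$. The range of $T$ generates a separable commutative
$C^*$-algebra, so by \ref{lifting} there is $T_1:X\rightarrow A$ with $Q\circ T_1=T$ and
$\|T_1\|\leq\|T\|$. Extend $T_1$ to $Y$, compose with $Q$ and take the real part of the
$(1,1)$ entry. This extends $T$ with norm at most $\lambda\|T\|$. Thus
$\fh(C)\leq\lambda$ by \ref{main}. The bundle is locally trivial, so by \ref{basic} (3)
with $F=\emptyset$ the same bound holds for every compact $C\subseteq\hat A_m$.

Conversely, suppose that the two conditions hold. Then $I_m=0$ for large $m$, and by the
three-space property (\ref{standard}) it is enough to show that each $A_m$ is separably
injective. Every separable subspace of $A_m$ is included in the ideal $J$ of all the
sections which vanish outside some $\sigma$-compact open set $\Omega\subseteq\hat A_m$. So
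it is enough to show that $J$ is separably injective.

Choose a countable locally finite cover of $\Omega$ by compact sets $C_j\subseteq\Omega$
over which the bundle is trivial, together with a partition of unity $(\rho_j)$ on
$\Omega$ such that the support of $\rho_j$ lies in the interior of $C_j$. Let $E$ be the
$c_0$-sum of the spaces $C(C_j,M_m)$. Every compact subset of $\Omega$ meets only finitely
many $C_j$, so $a\mapsto(a|C_j)_j$ is a contraction from $J$ into $E$. It has a
contractive left inverse, namely $(a_j)_j\mapsto\sum_j\rho_ja_j$. Hence $J$ is isometric to
a complemented subspace of $E$. The space $C(C_j,M_m)$ is isomorphic to the sum of $2m^2$
copies of $C(C_j)$, with a constant which depends only on $m$. By \ref{upper} these spaces
are separably injective with a common constant. So $E$ is separably injective by
\ref{standard}, and hence so is $J$.
\end{proof}

\begin{corollary}
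Let $\Omega$ be a locally compact Hausdorff space. Then $C_0(\Omega)$ is separably
injective if, and only if, the $F$-heights of the compact subsets of $\Omega$ have a finite
bound.
\end{corollary}

\section{Open problems and final remarks}

Theorem \ref{main} determines $\lambda(K)$ up to a factor smaller than $2$. By
\ref{scattered} and \ref{lowersharp} the $F$-height alone cannot determine it exactly. The
estimate \ref{lower} suggests that one should also record how many cozero sets meet at each
stage of the derivation, but we have no matching upper bound in general.

\begin{problem}
Find a topological formula for $\lambda(K)$. Which real numbers are of the form
$\lambda(K)$?
\end{problem}

Every positive integer is such a number by \ref{lowersharp}. No number strictly between $1$
and $2$ is, because $\lambda(K)<2$ implies that $\fh(K)=1$.

Our proof of \ref{upper} uses countably many fans at each stage of the derivation. We do
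not know if this can be avoided.

\begin{problem}
Suppose that there is $n$ such that
$\partial_{\SSS_n}\cdots\partial_{\SSS_1}K=\emptyset$ whenever each $\SSS_i$ consists of a
single $2$-fan. Must $C(K)$ be separably injective?
\end{problem}

A Banach space is universally separably injective if the operators into it from separable
spaces extend to arbitrary superspaces. The separability of $Y$ is essential in
\ref{gluing}, and finite $F$-height does not imply this stronger property, as a convergent
sequence shows.

\begin{problem}
For which compact spaces $K$ is $C(K)$ universally separably injective?
\end{problem}

\section{Appendix}

\subsection{Banach spaces and compact spaces}

\begin{theorem}\label{standard}
\
\begin{enumerate}
\item A separably injective space is $\lambda$-separably injective for some $\lambda$, and
its bidual is injective.
\item If $J$ is a closed subspace of $E$, and both $J$ and $E/J$ are separably injective,
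then so is $E$.
\item The $c_0$-sum of a sequence of $\lambda$-separably injective spaces is separably
injective.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section 3 of \cite{accgm}. Part (3) is due to Johnson and Oikhberg (\cite{johnson}) and
to Rosenthal (\cite{rosenthal}).
\end{proof}

\begin{lemma}\label{complex}
A complex Banach space $E$ is separably injective for complex linear operators if, and only
if, it is separably injective as a real Banach space.
\end{lemma}
\begin{proof}
If $S$ is a real linear extension of a complex linear operator, then
$y\mapsto(Sy-iS(iy))/2$ is a complex linear extension. For the other direction complexify
the pair $X\subseteq Y$, extend the operator $x+ix'\mapsto Tx+iTx'$ and restrict the
extension to $Y$.
\end{proof}

\begin{theorem}[Michael]\label{selection}
Let $K$ be compact, $Y$ a separable Banach space and $r>0$. Every lower semicontinuous
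multifunction on $K$ whose values are nonempty compact convex subsets of $rB_{Y^*}$ has a
continuous selection.
\end{theorem}
\begin{proof}
If $(y_j)$ is dense in $B_Y$, then $\zeta\mapsto(2^{-j}\zeta(y_j))_j$ is an affine
homeomorphism from $rB_{Y^*}$ onto a compact subset of $\ell_2$. Apply Theorem 3.2$''$ of
\cite{michael}, by which a lower semicontinuous multifunction from a paracompact space into
the nonempty closed convex subsets of a Banach space has a continuous selection.
\end{proof}

\begin{lemma}\label{topology}
\
\begin{enumerate}
\item A compact space which is not scattered has a nonempty closed subspace with no isolated
points and with a countable $\pi$-base.
\item Every infinite compact $F$-space contains a copy of $\beta\N$.
\end{enumerate}
\end{lemma}
\begin{proof}
A compact space which is not scattered admits a continuous map $\varphi$ onto $[0,1]$
(Section 8.5 of \cite{semadeni}). Let $F$ be a minimal closed set with $\varphi[F]=[0,1]$.
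By the minimality, every nonempty open subset of $F$ includes $F\cap\varphi^{-1}[I]$ for
some nonempty open interval $I\subseteq[0,1]$ with rational ends. These sets are infinite,
which gives (1). For (2) see 14N of \cite{gillman}.
\end{proof}

\subsection{$C^*$-algebras}

\begin{theorem}\label{structure}
Let $A$ be a $C^*$-algebra. Put $I_0=A$, and for $m\geq1$ let $I_m$ be the intersection of
the kernels of all the irreducible representations of $A$ of dimension at most $m$. Then
$\hat A_m$ is locally compact and Hausdorff, and $A_m=I_{m-1}/I_m$ is the algebra of the
continuous sections, vanishing at infinity, of a locally trivial bundle of matrix algebras
$M_m$ over $\hat A_m$.
\end{theorem}
\begin{proof}
See Section 3.6 of \cite{dixmier} and Theorem 3.2 of \cite{fell}.
\end{proof}

\begin{theorem}[Choi and Effros, \cite{choi}]\label{lifting}
Let $Q:A\rightarrow B$ be a surjective $*$-homomorphism of $C^*$-algebras and let $D$ be a
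separable nuclear (for example, separable commutative) $C^*$-subalgebra of $B$. Then there is
a completely positive contraction $S:D\rightarrow A$ such that $Q\circ S$ is the identity on
$D$.
\end{theorem}

\end{document}
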